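\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{lemme}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\cT{\mathcal T}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{Gaussian random series in arbitrary Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_c=\sum_n g_nc_ne_n$, where $(e_n)$ is an orthonormal basis, $c\in l^2$
and the $g_n$ are independent standard Gaussian variables. Ayache and Tzvetkov
characterized the bases for which $F_c\in L^p$ almost surely for every $c$,
when $2\le p<\infty$. We solve this problem in every Orlicz space, with no
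growth condition. For each fixed $c$ we determine the expected Orlicz norm of
$F_c$, up to a universal factor, from the variance and the correlation distance
of the series. The resulting membership criterion holds for every nondecreasing
Orlicz function, convex or not, and has a version for random signs. We also
find all pairs of Orlicz spaces such that a uniform bound on the $e_n$ in the
first one puts every $F_c$ in the second one. Finally, the criterion of Ayache
and Tzvetkov holds unchanged in a rearrangement invariant space contained in
$L^2$ if and only if that space has type $2$.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $(g_n)_{n\ge1}$ be independent complex Gaussian variables whose real and
imaginary parts are independent and standard. We write $|\cdot|$ for the norm of
the complex space $l^2=l^2(\N^\star)$. It goes back to Paley and Zygmund
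\cite{PZ} that, for $c\in l^2$, the series $\sum g_nc_ne^{2\pi inx}$ belongs
almost surely (a.s.) to every $L^p(0,1)$ with $p<\infty$, and even that its
square is exponentially integrable. Now replace the exponentials by an
orthonormal sequence $(e_n)_{n\ge1}$ on a $\sigma$-finite measure space
$(Y,\mathcal M,\mu)$, and set
\begin{equation}\label{series}
F_c(\omega,x)=\sum_{n\ge1}g_n(\omega)c_ne_n(x),\qquad
\sigma(x)=\Big(\sum_{n\ge1}|c_n|^2|e_n(x)|^2\Big)^{1/2}.
\end{equation}
The first series converges a.s.\ at each point where $\sigma<\infty$, hence
$P\otimes\mu$-almost everywhere. The main theorem of Ayache and Tzvetkov
\cite{AT} states that, for a basis on a finite measure space and
$2\le p<\infty$,
\begin{equation}\label{AT}
F_c\in L^p\ \text{ a.s., for every }c\in l^2
\quad\Longleftrightarrow\quad\sup_n\|e_n\|_{L^p}<\infty .
\end{equation}

For fixed $c$ and finite $p$, the exact condition is $\sigma\in L^p$. By a
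theorem of Maurey \cite[Theorem 1.d.6]{LT}, the function $\sigma$ decides the
question in every Banach lattice of finite concavity. This covers the Orlicz
spaces satisfying the $\Delta_2$ condition, and it underlies the sharp results
on eigenfunction expansions in \cite{Gr,IRT,I}. At the other end, boundedness is
described by the majorizing measure theorem of Fernique and Talagrand
\cite{F,T1}; see \cite{IL} for a recent result on eigenfunctions. Between these
two cases lie the Orlicz spaces without the $\Delta_2$ condition, including the
one found by Paley and Zygmund. For the exponential spaces, Marcus and Pisier
\cite{MP} gave entropy conditions, which are suited to stationary processes, and
Weber \cite{W} gave a sufficient condition using majorizing measures. We know of
no earlier necessary and sufficient condition of this kind for general series.
Our purpose is to give one, in all Orlicz spaces at once.

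A \emph{gauge} is a nondecreasing function $\Phi:[0,\infty)\to[0,\infty]$ with
$\Phi(0)=0$. The vector space $L^\Phi$ consists of the measurable $f$ such that
$\int\Phi(|f|/t)\,d\mu<\infty$ for some $t>0$. A \emph{Young function} is a
convex, left-continuous gauge which is finite near $0$ and not identically $0$.
In that case $L^\Phi$ is normed by
$$
\|f\|_\Phi=\inf\Big\{t>0:\int_Y\Phi(|f|/t)\,d\mu\le1\Big\}.
$$
The spaces $L^p$, $1\le p\le\infty$, are of this form.

On the set $Y_c=\{0<\sigma<\infty\}$ we use the \emph{correlation distance}
$$
d(x,y)=\bigg(1-\frac{\big|\sum_n|c_n|^2e_n(x)\overline{e_n(y)}\big|^2}
{\sigma(x)^2\sigma(y)^2}\bigg)^{1/2},
$$
with the convention $d(x,\emptyset)=1$. Throughout, $N_j=2^{2^j}$, and
$\kappa,\kappa_0,\kappa_1,\dots$ are universal constants. The value of $\kappa$
may change from line to line.

\begin{definition}
A sequence $\cT=(T_j)_{j\ge0}$ of subsets of $Y_c$ is admissible if
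$T_0=\emptyset$ and $\card T_j\le N_j$. For such a sequence we put
$$
\Lambda_k(x)=\sigma(x)\sum_{j=0}^k2^{j/2}d(x,T_j),\qquad
I_\Phi(\cT,t)=\sum_{k\ge0}e^{-2^k}\int_{Y_c}\Phi(\Lambda_k/t)\,d\mu ,
$$
and we define
$$
\Gamma_\Phi(c)=\inf\{t>0: I_\Phi(\cT,t)\le1\text{ for some admissible }\cT\}.
$$
\end{definition}

Our main result is the following.

\begin{theoreme}\label{thm1}
For every Young function $\Phi$ and every $c\in l^2$,
\begin{equation}\label{main}
\kappa^{-1}\,\Gamma_\Phi(c)\le\E\|F_c\|_\Phi\le\kappa\,\Gamma_\Phi(c).
\end{equation}
Moreover, statements {\rm(a)} and {\rm(b)} below are equivalent.
\begin{itemize}
\item[(a)] $F_c\in L^\Phi$ a.s., for every $c\in l^2$.
\item[(b)] $\sup_{|c|\le1}\Gamma_\Phi(c)<\infty$.
\end{itemize}
\end{theoreme}

It rests on a sufficient condition and a necessary condition which match
exactly, and which require nothing of $\Phi$ beyond monotonicity.

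\begin{theoreme}\label{thm2}
Let $\Phi$ be a gauge and $c\in l^2$. If $I_\Phi(\cT,t)<\infty$ for some
admissible $\cT$ and some $t>0$, then $F_c\in L^\Phi$ a.s.
\end{theoreme}

\begin{theoreme}\label{thm3}
Let $\Phi$ be a gauge and $c\in l^2$. If $I_\Phi(\cT,t)=\infty$ for every
admissible $\cT$ and every $t>0$, then $F_c\notin L^\Phi$ a.s.
\end{theoreme}

\noindent{\bf Remarks}
\begin{itemize}
\item[(a)] Theorem \ref{thm1} contains (\ref{AT}). Indeed
$\sigma\le\Lambda_k\le4\cdot2^{k/2}\sigma$ for every $\cT$. So for $\Phi(t)=t^p$
the quantity $\Gamma_\Phi(c)$ is equivalent to $\|\sigma\|_{L^p}$, with
constants depending on $p$. If $p\ge2$, the triangle inequality in $L^{p/2}$
gives $\sup_{|c|\le1}\|\sigma\|_{L^p}=\sup_n\|e_n\|_{L^p}$.
\item[(b)] The theorem also adds information in $L^p$, where $\|\sigma\|_{L^p}$
determines $\E\|F_c\|_{L^p}$ only within a factor $\sqrt p$. We shall deduce
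from (\ref{main}) that
\begin{equation}\label{Lp}
\E\|F_c\|_{L^p}\asymp\inf_{\cT}\Big\|\sigma\sum_{j\ge0,\ 2^j\le p}2^{j/2}
d(\cdot,T_j)\Big\|_{L^p(Y_c)},\qquad1\le p\le\infty,
\end{equation}
with constants \emph{independent of $p$}. The case $p=\infty$ is a form of the
majorizing measure theorem, which we use and do not reprove.
\item[(c)] The main new step is Proposition \ref{lower}. For an arbitrary event
of probability at least $7/8$, it produces a single sequence of nets which
bounds from below all the one-dimensional tails of the Gaussian sequence
restricted to that event. The upper bound is an adaptation of the usual generic
chaining argument \cite{T2}; pointwise upper envelopes are also studied in
\cite{Xu}. Truncated chaining functionals appear in recent two-sided bounds for
other quantities: entropic optimal transport, by Liu \cite{Li}, and the free
energy maximized over the reference measure, by Chu and Raginsky \cite{CR}.
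\item[(d)] Orthonormality is not used in (\ref{main}), (\ref{Lp}) or Theorems
\ref{thm2}--\ref{thm4}. They hold for any measurable functions $e_n$ such that
$\sigma<\infty$ almost everywhere.
\end{itemize}

Paley and Zygmund worked with independent uniform signs $(\varepsilon_n)$.
Without the $\Delta_2$ condition, signs and Gaussian variables are no longer
interchangeable. Our method treats signs too, once the majorizing measure theorem
is replaced by the theorem of Bednorz and Lata\l a \cite{BL}. Call
$\cS=(S_j)_{j\ge0}$ a \emph{sequence of nets} if $S_j\subset l^2$, $S_0=\{0\}$
and $1\le\card S_j\le N_j$. Write $\C S_j=\{zs:z\in\C,\ s\in S_j\}$ and
$$
v(x)=(c_ne_n(x))_{n\ge1}.
$$

\begin{theoreme}\label{thm4}
Let $\Phi$ be a gauge and $c\in l^2$. The series $\sum\varepsilon_nc_ne_n$
belongs a.s.\ to $L^\Phi$ if and only if, for some sequence of nets and some
$t>0$,
$$
\sum_{k\ge0}e^{-2^k}\int_Y\Phi\bigg(\frac1t\inf_{b\in l^1}\Big\{\|b\|_{l^1}+
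\sum_{j=0}^k2^{j/2}\dist(v(x)-b,\C S_j)\Big\}\bigg)d\mu(x)<\infty .
$$
\end{theoreme}

One may ask how far a hypothesis on the norms of the $e_n$ alone, as in
(\ref{AT}), can go. The next two theorems answer this. In the first one, the
normalization $\Psi(1)\le1$ can always be achieved by a dilation.

\begin{theoreme}\label{thm5}
For Young functions $\Phi$ and $\Psi$ with $\Psi(1)\le1$, statements {\rm(a)}
and {\rm(b)} below are equivalent.
\begin{itemize}
\item[(a)] Whenever $\mu$ is finite, $(e_n)$ is an orthonormal basis with
$\sup_n\|e_n\|_\Psi<\infty$, and $c\in l^2$, one has $F_c\in L^\Phi$ a.s.
\item[(b)] There is $C\ge1$ such that
$$
\frac{\E\,\Phi(t|g_1|/C)}{t^2}\le C\Big(1+\frac{\Psi(s)}{s^2}\Big)
\qquad\text{for all }1\le t\le s .
$$
\end{itemize}
\end{theoreme}

\begin{theoreme}\label{thm6}
Let $\cX\subset L^2(0,1)$ be a rearrangement invariant Banach function space
with the Fatou property. The equivalence {\rm(\ref{AT})}, with $\cX$ in place of
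$L^p$, holds for every orthonormal basis of $L^2(0,1)$ if and only if $\cX$ has
type $2$.
\end{theoreme}

\noindent{\bf Remarks}
\begin{itemize}
\item[(a)] Suppose that $\Psi(t)=\exp(t^\alpha)$ and $\Phi(t)=\exp(t^\beta)$ for
large $t$. Then condition (b) of Theorem \ref{thm5} reads
$1/\beta\ge1/\alpha+1/2$. For $L^\Psi=L^\infty$ it reads
$\E\,\Phi(|g_1|/C)<\infty$, which is the growth found by Paley and Zygmund.
\item[(b)] It is natural to hope that Theorems \ref{thm2} and \ref{thm3} extend
to all rearrangement invariant spaces. They do not. We show in the Appendix that
membership in weak $L^p$ is not determined by $\sigma$ and the bi-Lipschitz
class of $d$.
\item[(c)] In Section \ref{sec:appl} we evaluate $\Gamma_\Phi$ for Fourier
series with monotone coefficients, and we show that the trigonometric system is
extremal.
\end{itemize}

\section{Proofs of the main results}

We treat Gaussian variables and signs together. For $u,b\in l^2$ put
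\begin{itemize}
\item in the Gaussian case, $X(u)=\sum g_nu_n$, $\nu(0)=0$, and $\nu(b)=\infty$
if $b\ne0$;
\item in the case of signs, $X(u)=\sum\varepsilon_nu_n$ and
$\nu(b)=\|b\|_{l^1}$.
\end{itemize}
The random series under study is $X(v(x))$. In both cases $\nu$ is subadditive
and homogeneous, $|X(b)|\le\nu(b)$, and
\begin{equation}\label{tail}
P(|X(u)|>t|u|)\le4e^{-t^2/2},\qquad t>0 .
\end{equation}
For signs, (\ref{tail}) is Hoeffding's inequality applied to the real and
imaginary parts. Given a sequence of nets $\cS$, define
$$
\lambda_k(a)=\sum_{j=0}^k2^{j/2}\dist(a,\C S_j),\qquad
\lambda_k^*(u)=\inf_b\{\lambda_k(u-b)+\nu(b)\}.
$$
These functions are homogeneous, and $\lambda_k^*(u)\ge|u|$. We also need the
norms
$$
\|w\|_{(k)}=\inf_b\{2^{k/2}|w-b|+\nu(b)\}.
$$
As $\lambda_k$ is Lipschitz with constant
$\sum_{j\le k}2^{j/2}\le4\cdot2^{k/2}$, we have
\begin{equation}\label{lip}
\lambda_k^*(u+w)\le\lambda_k^*(u)+4\|w\|_{(k)}.
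\end{equation}
In particular $\lambda_k^*$ is continuous, so $\lambda_k^*\circ v$ is
measurable. In the Gaussian case $\lambda_k^*=\lambda_k$, and the following
lemma lets us pass between nets in $l^2$ and subsets of $Y_c$.

\begin{lemme}\label{transfer}
For each admissible $\cT$ there is a sequence of nets with
$\lambda_k\circ v=\Lambda_k$ on $Y_c$ for all $k$. For each sequence of nets
there is an admissible $\cT$ with $\Lambda_k\le5\,\lambda_k\circ v$ on $Y_c$ for
all $k$.
\end{lemme}

\begin{proof}
We may assume $Y_c\ne\emptyset$. For nonzero $a,a'\in l^2$, let $d(a,a')$ be the
sine of the angle between the lines $\C a$ and $\C a'$. It equals the operator
norm of the difference of the orthogonal projections onto these lines, so it
satisfies the triangle inequality. Also $\dist(a,\C a')=|a|\,d(a,a')$ and
$d(x,y)=d(v(x),v(y))$. For the first assertion take $S_j=v(T_j)$, or
$S_j=\{0\}$ if $T_j$ is empty.

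For the second, choose for each nonzero $s\in S_j$ a point $y_s\in Y_c$ with
$$
d(s,v(y_s))\le\inf_{y\in Y_c}d(s,v(y))+2^{-j},
$$
and let $T_j$ consist of these points. Then $d(x,y_s)\le2d(v(x),s)+2^{-j}$ for
$x\in Y_c$. Hence, for $j\ge1$,
$$
\sigma(x)d(x,T_j)\le2\dist(v(x),\C S_j)+2^{-j}\sigma(x),
$$
and this is also true if $S_j=\{0\}$. Summing gives
$\Lambda_k\le2\lambda_k\circ v+3\sigma\le5\lambda_k\circ v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proposition}\label{upper}
For every sequence of nets there is a positive, a.s.\ finite random variable
$Z$, with $P(Z\le28)\ge7/8$, such that for all $u\in l^2$ and $k\ge0$,
\begin{equation}\label{uptail}
P\big(|X(u)|>Z\lambda_k^*(u)\big)\le4e^{-2^{k+1}} .
\end{equation}
Consequently, for every gauge $\Phi$,
\begin{equation}\label{upmod}
\E\,\Phi(|X(u)|/Z)\le4\sum_{k\ge0}e^{-2^k}\Phi(\lambda_k^*(u)).
\end{equation}
\end{proposition}

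\begin{proof}
For $j\ge1$, let $\mathcal E_j$ be the family of the complex subspaces spanned
by one element of $S_j$ and one element of $S_{j-1}$. It has at most $N_j^2$
members. For $E\in\mathcal E_j$, let $\|X\|_E$ be the norm of the random linear
form $X$ on $E$. Applying (\ref{tail}) to an orthonormal basis of $E$ gives
$P(\|X\|_E>t)\le8e^{-t^2/4}$. Thus
$Z_0=\sup_{j\ge1}\max_{E\in\mathcal E_j}2^{-j/2}\|X\|_E$ satisfies
$$
P(Z_0>t)\le8\sum_{j\ge1}\big(4e^{-t^2/4}\big)^{2^j}.
$$
The right side tends to $0$ as $t\to\infty$, and is below $1/8$ at $t=4$. We
take $Z=6Z_0+4$.

Fix $u\ne0$ and $k$. Write $u=a+b$ with
$\lambda_k(a)+\nu(b)\le2\lambda_k^*(u)$, and let $a_j$ be a point of $\C S_j$
nearest to $a$. Then $a_0=0$, and $a_j-a_{j-1}$ lies in a member of
$\mathcal E_j$. Therefore, a.s.,
$$
|X(a_k)|\le Z_0\sum_{j=1}^k2^{j/2}\big(|a-a_j|+|a-a_{j-1}|\big)
\le3Z_0\lambda_k(a).
$$
By (\ref{tail}), outside an event of probability at most $4e^{-2^{k+1}}$,
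$$
|X(a-a_k)|\le2\cdot2^{k/2}|a-a_k|\le2\lambda_k(a).
$$
Adding these two bounds and $|X(b)|\le\nu(b)$ proves (\ref{uptail}).

Let $\tau$ be the least $k$ for which $|X(u)|\le Z\lambda_k^*(u)$. By
(\ref{uptail}), $\tau$ is a.s.\ finite and $P(\tau=k)\le4e^{-2^k}$ for $k\ge1$.
The same bound is trivial for $k=0$. Since
$\Phi(|X(u)|/Z)\le\Phi(\lambda_\tau^*(u))$, we obtain (\ref{upmod}).
\end{proof}

Given $\cT$, take the nets of Lemma \ref{transfer}. Apply (\ref{upmod}) to the
gauge $\Phi(\cdot/t)$ and to $u=v(x)$, and integrate in $x$. This gives
\begin{equation}\label{upint}
\E\int_Y\Phi\Big(\frac{|F_c|}{tZ}\Big)d\mu\le4I_\Phi(\cT,t),
\end{equation}
from which Theorem \ref{thm2} follows.\qed

\subsection{Proof of Theorem \ref{thm3}}

We begin with a standard fact.

\begin{lemme}\label{mean}
If $U\subset l^2$ is countable and $P(\sup_{u\in U}|X(u)|\le1)\ge3/4$, then
$\E\sup_{u\in U}|X(u)|\le4$.
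\end{lemme}

\begin{proof}
By monotone convergence we may take $U$ finite. Call the supremum $W$. The
Khinchin--Kahane inequality with its best constant \cite{LO} gives
$\E W^2\le2(\E W)^2$ for signs, and hence for Gaussian variables by the central
limit theorem. If $\E W>4$, the Paley--Zygmund inequality yields
$P(W>1)\ge P(W>\E W/4)\ge9/32>1/4$, against the hypothesis.
\end{proof}

The deep input is the next theorem. It is due to Talagrand in the Gaussian case
(\cite{T1}, \cite[Theorem 2.10.1]{T2}), and to Bednorz and Lata\l a \cite{BL} in
the case of signs.

\begin{theo}\label{TBL}
Let $U\subset l^2$ be countable, with $\E\sup_{u\in U}|X(u)|\le4$. There is a
sequence of nets such that every $u\in U$ can be written $u=a+b$ with
$$
\sum_{j\ge0}2^{j/2}\dist(a,S_j)+\nu(b)\le\kappa_0 .
$$
\end{theo}

These results are usually stated for real sequences and real variables. To get
the form above, apply them to
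$\operatorname{Re}U\cup\operatorname{Im}U\cup\{0\}$, which gives sets $S_j'$,
and put $S_{j+1}=S_j'+iS_j'$. The choice $S_0=\{0\}$ costs only a constant,
because $|a|\le|u|+\nu(b)$ and $|u|\le\sqrt2\,\E|X(u)|$.

We come to the converse of Proposition \ref{upper}. Put
$$
\eta_k=\frac{2^{-k-4}}{N_k+1},\qquad\kappa_1=10\kappa_0,\qquad
\kappa_2=\sum_{k\ge0}\frac{e^{-2^k}}{\eta_k}.
$$
The last sum is finite because $2<e$, and it is larger than $1$.

\begin{proposition}\label{lower}
Let $A$ be any event with $P(A)\ge7/8$. There is a sequence of nets such that,
for all nonzero $u\in l^2$ and all $k\ge0$,
\begin{equation}\label{lowtail}
P\big(A\cap\{|X(u)|>\lambda_k^*(u)/\kappa_1\}\big)>\eta_k .
\end{equation}
Consequently, for every gauge $\Phi$ and every $u\in l^2$,
\begin{equation}\label{lowmod}
\sum_{k\ge0}e^{-2^k}\Phi(\lambda_k^*(u)/\kappa_1)
\le\kappa_2\,\E\big[1_A\,\Phi(|X(u)|)\big].
\end{equation}
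\end{proposition}

\begin{proof}
Consider the sets
$$
V_k=\big\{u\in l^2:P(A\cap\{|X(u)|>1\})\le\eta_k\big\}.
$$
The process $X$ need not be bounded on $V_k$, but it is bounded on small
subsets, for all $k$ together. Indeed, suppose that $U_k\subset V_k$ and
$\card U_k\le N_k+1$ for each $k$, and let $U=\bigcup_kU_k$. Then
$$
P\Big(\sup_{u\in U}|X(u)|>1\Big)\le P(A^c)+\sum_{k\ge0}(N_k+1)\eta_k\le\frac14 .
$$
By Lemma \ref{mean}, Theorem \ref{TBL} applies to every such $U$. We use this
twice.

First, fix $k$ and let $U$ consist of any $N_k+1$ points of $V_k$. By Theorem
\ref{TBL}, each of them is within $\|\cdot\|_{(k)}$-distance $\kappa_0$ of a set
with at most $N_k$ elements. So two of them are within distance $2\kappa_0$ of
each other. It follows that a subset of $V_k$ whose mutual
$\|\cdot\|_{(k)}$-distances exceed $2\kappa_0$ has at most $N_k$ elements. Let
$U_k$ be such a subset of largest cardinality. Then every point of $V_k$ is
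within $\|\cdot\|_{(k)}$-distance $2\kappa_0$ of $U_k$.

Second, apply Theorem \ref{TBL} to the union of these sets $U_k$, and let $\cS$
be the resulting sequence of nets. For this sequence $\lambda_k^*\le\kappa_0$ on
$U_k$. By (\ref{lip}),
$$
\lambda_k^*\le9\kappa_0\quad\text{on }V_k,\qquad\text{for every }k\ge0 .
$$
If $u\ne0$, then $\lambda_k^*$ takes the value $10\kappa_0$ at
$\kappa_1u/\lambda_k^*(u)$. This vector is therefore not in $V_k$, which is
exactly (\ref{lowtail}).

Since $\Phi$ is nondecreasing, (\ref{lowtail}) gives
$\eta_k\Phi(\lambda_k^*(u)/\kappa_1)\le\E[1_A\Phi(|X(u)|)]$. Multiplying by
$e^{-2^k}/\eta_k$ and summing proves (\ref{lowmod}). The case $u=0$ is trivial.
\end{proof}

Apply (\ref{lowmod}) to $\Phi(\cdot/t)$ and $u=v(x)$, integrate in $x$, and use
Lemma \ref{transfer}. For each event $A$ with $P(A)\ge7/8$ we get an admissible
$\cT$ such that
\begin{equation}\label{lowint}
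I_\Phi(\cT,5\kappa_1t)\le\kappa_2\,\E\Big[1_A\int_Y\Phi(|F_c|/t)\,d\mu\Big],
\qquad t>0 .
\end{equation}

The sequences $z\in\C^{\N^\star}$ for which $\sum z_nc_ne_n$ converges almost
everywhere to an element of $L^\Phi$ form a Borel linear subspace. By the
Gaussian zero-one law for measurable subspaces \cite[\S1]{F},
$P(F_c\in L^\Phi)$ is $0$ or $1$. Suppose that it is $1$. The events
$$
A_m=\Big\{\int_Y\Phi(|F_c|/m)\,d\mu\le m\Big\},\qquad m\ge1,
$$
increase to $\{F_c\in L^\Phi\}$, so one of them has probability at least $7/8$.
Then (\ref{lowint}) gives $I_\Phi(\cT,5\kappa_1m)\le\kappa_2m$, contrary to the
hypothesis of Theorem \ref{thm3}.\qed

\subsection{Proof of Theorem \ref{thm1}}

We use Fernique's theorem \cite[\S1]{F} in the following form. If $N$ is a
measurable seminorm, possibly taking the value $\infty$, and $G$ is a centered
Gaussian vector, then
\begin{equation}\label{fernique}
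P(N(G)\le s)\ge3/4\quad\Longrightarrow\quad\E N(G)\le\kappa s .
\end{equation}

Suppose that $I_\Phi(\cT,t)\le1$. By (\ref{upint}) and Markov's inequality, with
probability at least $3/4$ we have both $Z\le28$ and
$\int\Phi(|F_c|/(tZ))\,d\mu\le32$. On this event, convexity gives
$\|F_c\|_\Phi\le32\cdot28\,t$. The upper bound in (\ref{main}) now follows from
(\ref{fernique}).

For the lower bound, suppose that $\E\|F_c\|_\Phi<\infty$ and let
$t>8\,\E\|F_c\|_\Phi$. The event $A=\{\|F_c\|_\Phi<t\}$ has probability at least
$7/8$, and $\int\Phi(|F_c|/t)\,d\mu\le1$ on $A$. By (\ref{lowint}) and convexity,
$I_\Phi(\cT,5\kappa_1\kappa_2t)\le1$. This proves (\ref{main}).

The equivalence of (a) and (b) follows from (\ref{main}) and the next lemma. In
it, $\cX$ is either $L^\Phi$ for a Young function $\Phi$, or a space as in
Theorem \ref{thm6}.

\begin{lemme}\label{baire}
One has $F_c\in\cX$ a.s.\ for every $c\in l^2$ if and only if
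$$
K_\cX((e_n)):=\sup_{|c|\le1}\E\|F_c\|_\cX<\infty .
$$
Moreover $K_\cX((e_n))\ge\sup_n\|e_n\|_\cX$.
\end{lemme}

\begin{proof}
Sufficiency is clear, and the last assertion comes from $\E|g_1|\ge1$. Suppose
that each $F_c$ is a.s.\ in $\cX$. By (\ref{fernique}),
$c\mapsto\E\|F_c\|_\cX$ is a finite seminorm on $l^2$. If $c^{(m)}\to c$, then
$F_{c^{(m)}}\to F_c$ in $L^2(P\otimes\mu)$, hence almost everywhere along a
subsequence. The Fatou property of $\cX$ and Fatou's lemma show that the
seminorm is lower semicontinuous. By Baire's theorem it is bounded on the unit
ball.
\end{proof}

It remains to justify (\ref{Lp}). For $p=\infty$ its right side equals
$\Gamma_\Phi(c)$. Let $\Phi(t)=t^p$ with $2^m\le p<2^{m+1}$, so that the right
side is $\inf_\cT\|\Lambda_m\|_{L^p}$. If $I_\Phi(\cT,t)\le1$, the term $k=m$
gives $\|\Lambda_m\|_{L^p}\le et$. Conversely, given $\cT$, replace $T_j$ by
$T_m$ for all $j>m$. Then $\Lambda_k\le\Lambda_m$ for $k\le m$, and
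$\Lambda_{m+i}\le4\cdot2^{i/2}\Lambda_m$ for $i\ge1$. Since
$$
\sum_{k\ge0}e^{-2^k}<1,\qquad
\sum_{i\ge1}e^{-2^{m+i}}2^{ip/2}\le
\sum_{i\ge1}\big(e^{-2^{i-1}}2^{i/2}\big)^p<1,
$$
we get $\Gamma_\Phi(c)\le8\|\Lambda_m\|_{L^p}$.\qed

\subsection{Proof of Theorem \ref{thm4}}

The condition in the theorem is
$$
\sum_{k\ge0}e^{-2^k}\int_Y\Phi(\lambda_k^*(v(x))/t)\,d\mu(x)<\infty,
$$
with $\lambda_k^*$ defined for signs. If it holds, integrating (\ref{upmod})
shows that $\int\Phi(|X(v(x))|/(tZ))\,d\mu(x)$ is a.s.\ finite. Conversely,
suppose that the series is a.s.\ in $L^\Phi$. For some $m$, the event
$A=\{\int\Phi(|X(v(x))|/m)\,d\mu(x)\le m\}$ has probability at least $7/8$.
Integrating (\ref{lowmod}) for $\Phi(\cdot/m)$ gives the condition with
$t=\kappa_1m$.\qed

\subsection{Two constructions of orthonormal bases}

Put $\chi_k(x)=e^{2\pi ikx}$ for $k\in\Z$. All the cubes $[0,1]^r$ are
isomorphic as measure spaces, so rearrangement invariant spaces and orthonormal
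bases may be moved freely from one to another.

\begin{lemme}\label{bases}
\begin{itemize}
\item[(a)] For each $k\in\Z$, let $(b_j^{(k)})_j$ be an orthonormal basis of
$L^2(0,1)$. The functions $b_j^{(k)}(x)\chi_k(y)$ form an orthonormal basis of
$L^2([0,1]^2)$. They have the same $\cX$-norms as the $b_j^{(k)}$, and the
constant $K_\cX$ of this basis is at least $\sup_kK_\cX((b_j^{(k)})_j)$.
\item[(b)] For each $k\in\Z$, let $f_k\ge0$ be a unit vector of $L^2(0,1)$. The
functions $f_k(x)\chi_k(y)$ are part of an orthonormal basis of $L^2([0,1]^2)$
whose elements have $\cX$-norm at most $2\|1\|_\cX+\sup_k\|f_k\|_\cX$.
\end{itemize}
\end{lemme}

\begin{proof}
Part (a) follows from Fourier expansion in $y$ and from $|\chi_k|=1$. For (b),
let $f\ge0$ be a unit vector and $h=1+f$. Since $\|h\|_{L^2}^2=2\int h$, the map
$$
u\longmapsto\frac{\langle u,h\rangle}{\int h}\,h-u
$$
is unitary. It sends $\chi_0=1$ to $f$. As $|\langle\chi_j,h\rangle|\le\int h$,
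it sends each $\chi_j$ to a function of modulus at most $2+f$. Do this for every
$f_k$ and apply (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm5}}

Put $\psi(s)=s^2+\Psi(s)$. Assume (b), and set $H(t)=\E\,\Phi(t|g_1|/C)$. Thus
$H(t)/t^2\le C\psi(s)/s^2$ for $1\le t\le s$. Take $|c|=1$ and
$M>\max(1,\sup_n\|e_n\|_\Psi)$. The functions $f_n=|e_n|/M$ satisfy
$\int\psi(f_n)\,d\mu\le2$.

Fix $x\in Y_c$ and let $t=\sigma(x)/(2M)$, so that
$\sum|c_n|^2f_n(x)^2=4t^2$. If $t<1$, then $H(t)\le H(1)\le2C$. If $t\ge1$, the
indices with $f_n(x)\le t$ contribute at most $t^2$ to the sum, whence
$$
3H(t)\le\frac{H(t)}{t^2}\sum_{n:\,f_n(x)>t}|c_n|^2f_n(x)^2
\le C\sum_n|c_n|^2\psi(f_n(x)).
$$
Since $F_c(x)$ has the law of $\sigma(x)g_1$, we conclude that
$$
\E\int_Y\Phi\Big(\frac{|F_c|}{2MC}\Big)d\mu
=\int_YH\Big(\frac\sigma{2M}\Big)d\mu\le2C\mu(Y)+C .
$$
This proves (a).

Now suppose that (b) fails. By Lemmas \ref{baire} and \ref{bases}(a), it is
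enough to find, for each integer $m\ge4$, a basis with $\|e_n\|_\Psi\le4$ and
$K_{L^\Phi}((e_n))\ge m/2$. There are $1\le t\le s$ such that
$$
\E\,\Phi(t|g_1|/m)>m\theta,\qquad\text{where }
\theta=t^2\psi(s)/s^2\in[1,\infty).
$$
Choose $B<\infty$ so large that $\phi=\min(\Phi(\cdot/m),B)$ still satisfies
$\E\,\phi(t|g_1|)>m\theta$. Let $q=\lfloor s^2/t^2\rfloor$. Since
$1/(2\theta)\le q/\psi(s)\le1/\theta\le1$, we can choose disjoint intervals
$E_1,\dots,E_q\subset[0,1]$ of length $1/\psi(s)$. The function $s1_{E_i}$ has
norm at most $1$ both in $L^2$ and in $L^\Psi$. For a suitable
$\alpha\in[0,1]$, the functions $u_i=\alpha+s1_{E_i}$ are therefore unit vectors
of $L^2$, and $\|u_i\|_\Psi\le2$.

Take an integer $R\ge2B^2$ and disjoint blocks $J_1,\dots,J_q$ of $R$
consecutive integers each. Apply Lemma \ref{bases}(b) with $f_k=u_i$ for
$k\in J_i$, and $f_k=1$ for the other $k$. The resulting basis is bounded by $4$
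in $L^\Psi$. After relabelling the $g_n$, one of its series with $|c|=1$ is
$$
F(x,y)=(qR)^{-1/2}\sum_{i=1}^qu_i(x)\sum_{k\in J_i}g_k\chi_k(y).
$$
For $x\in\bigcup E_i$ it has $\sigma^2\ge s^2/q\ge t^2$. Hence
$W=\iint\phi(|F|)\,dx\,dy$ satisfies $\E W\ge m\theta/(2\theta)\ge2$.

For fixed $(x,y)$, the variables $F(x,y+l/R)$, $0\le l<R$, are independent,
because the discrete Fourier transform is unitary. By periodicity,
$$
W=\iint\frac1R\sum_{l=0}^{R-1}\phi\big(|F(x,y+l/R)|\big)\,dx\,dy ,
$$
so $\operatorname{Var}W\le B^2/R\le1/2$. By Chebyshev's inequality,
$P(W>1)\ge1/2$. On this event $\|F\|_\Phi\ge m$. Thus $\E\|F\|_\Phi\ge m/2$, as
required.\qed

\subsection{Proof of Theorem \ref{thm6}}

If $\cX$ has type $2$, the Gaussian type inequality and the Fatou property give
$K_\cX((e_n))\le C\sup_n\|e_n\|_\cX$. The equivalence then follows from Lemma
\ref{baire}.

Conversely, suppose that the equivalence holds for every basis. Normalize
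$\|1\|_\cX=1$, and let $\beta$ be the norm of the inclusion $\cX\subset L^2$. By
Lemmas \ref{baire} and \ref{bases}(a), there is $K<\infty$ such that
$K_\cX((e_n))\le K$ for all bases with $\sup_n\|e_n\|_\cX\le4$. A Banach lattice
which is $2$-convex and satisfies a lower $q$-estimate for some $q<\infty$ has
type $2$ \cite[1.f.3 and 1.f.7]{LT}. We verify these two properties.

Let $u_1,\dots,u_n$ have $\cX$-norm at most $1/\beta\le1$. Choose
$\alpha_k\in[0,1]$ so that $f_k=\alpha_k+|u_k|$ is a unit vector of $L^2$, and
set $f_k=1$ for the other $k$. The basis of Lemma \ref{bases}(b) is bounded by
$4$. For $F=\sum_{k=1}^ng_kc_kf_k(x)\chi_k(y)$ we get
$$
\Big\|\Big(\sum_{k=1}^n|c_k|^2|u_k|^2\Big)^{1/2}\Big\|_\cX
\le\big\|\,\E|F|\,\big\|_\cX\le\E\|F\|_\cX\le K|c| .
$$
This says that $\cX$ is $2$-convex.

Suppose that $\cX$ satisfies no lower $q$-estimate with $q<\infty$. By
\cite[Theorem 1.f.12]{LT}, for every $n$ there are disjointly supported
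$u_1,\dots,u_n$ such that
$$
\max_l|a_l|\le\Big\|\sum_la_lu_l\Big\|_\cX\le2\max_l|a_l|
$$
for all scalars $a_l$. In particular $\sum_l\|u_l\|_{L^2}^2\le4\beta^2$. Fix
$m\ge1$ and $0<\delta<1$. If $n$ is large, we can select $2^m$ of the $u_l$
whose sum has $L^2$-norm at most $\delta$. Index them by $\xi\in\{-1,1\}^m$. Put
$h_j=\sum_\xi\xi_ju_\xi$ for $1\le j\le m$, and $h_j=0$ for the other $j\in\Z$.
Then
$$
\|h_j\|_\cX\le2,\qquad\|h_j\|_{L^2}\le\delta,\qquad
\E\Big\|\sum_{j=1}^mg_jh_j\Big\|_\cX\ge
\E\sum_{j=1}^m|\operatorname{Re}g_j|\ge\frac m2 .
$$
The operator
$Du=\sum_{j=1}^m(\langle u,\chi_j\rangle h_j-\langle u,h_j\rangle\chi_j)$ is
skew-adjoint on $L^2$. It satisfies $\|D\|_{L^2\to L^2}\le2m\delta$,
$\|D\|_{L^2\to\cX}\le3m$ and $\|D\chi_j-h_j\|_\cX\le m\delta$. Expanding the
exponential, we find for all $j\in\Z$
$$
\|e^{\pm D}\chi_j-\chi_j\mp h_j\|_\cX\le m\delta+3m(e^{2m\delta}-1)\le1/m,
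$$
provided $\delta$ is small. So $(e^D\chi_j)$ and $(e^{-D}\chi_j)$ are
orthonormal bases bounded by $4$ in $\cX$, and
$\|e^D\chi_j-e^{-D}\chi_j-2h_j\|_\cX\le2/m$. It follows that
$$
m\le\E\Big\|\sum_{j=1}^m2g_jh_j\Big\|_\cX\le2K\sqrt m+2\,\E|g_1| ,
$$
which is false for large $m$.\qed

\section{Application to series with monotone coefficients}\label{sec:appl}

In this section $\mu$ is a probability measure, $\Phi$ is a Young function and
$|c_n|$ is nonincreasing. Put $\Phi^{-1}(u)=\sup\{t:\Phi(t)\le u\}$,
$s_0=|c|$, $s_j=(\sum_{n\ge N_j}|c_n|^2)^{1/2}$ for $j\ge1$, and
$$
B_k=\sum_{j=0}^k2^{j/2}s_j,\qquad
\Theta_\Phi(c)=\sup_{k\ge0}\frac{B_k}{\Phi^{-1}(e^{2^k})}.
$$
For $L^\Phi=L^\infty$, the finiteness of $\Theta_\Phi(c)$ is the condition of
Salem and Zygmund \cite{SZ}. Lower bounds of their type for general systems, in
the uniform norm and related norms, are due to Kashin and Tzafriri \cite{KT} and
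to Grigoriev \cite{Gg}. Theorem \ref{thm1} gives a sharp bound in every Orlicz
norm.

\begin{proposition}\label{mono}
If $(e_n)$ is orthonormal and $\inf_n\|e_n\|_{L^1}\ge\delta>0$, then
$$
\Theta_\Phi(c)\le C(\delta)\,\E\|F_c\|_\Phi ,
$$
where $C(\delta)$ depends only on $\delta$. For $e_n=\chi_n$ on $[0,1]$, one
also has $\E\|F_c\|_\Phi\le\kappa\,\Theta_\Phi(c)$.
\end{proposition}

\begin{proof}
Let $\cT$ be admissible, $j\ge1$ and $M=N_{j+1}=N_j^2$. Put
$c_n'=\min(|c_n|,|c_M|)$, so that $|c'|^2\ge M|c_M|^2$ and $|c'|\ge s_{j+1}$.
Let $Q$ be a diagonal contraction of $l^2$ with $Qc=c'$, and let $\Pi$ be the
orthogonal projection onto the span of $Qv(T_j)$. Then
$$
\sigma(x)d(x,T_j)\ge|Qv(x)|-|\Pi Qv(x)| .
$$
Minkowski's inequality gives $\int|Qv|\,d\mu\ge\delta|c'|$. Since $\Pi$ has rank
at most $N_j$, orthonormality gives
$\int|\Pi Qv|^2d\mu\le N_j|c_M|^2\le|c'|^2/N_j$. Hence
$$
\int\sigma\,d(\cdot,T_j)\,d\mu\ge\delta s_{j+1}/2
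\qquad\text{whenever }N_j\ge4/\delta^2 .
$$
The finitely many remaining terms of $B_k$ are controlled by
$\int\sigma\,d\mu\ge\delta s_0$. Thus $B_k\le C(\delta)\int\Lambda_k\,d\mu$. If
$I_\Phi(\cT,t)\le1$, Jensen's inequality gives
$\int\Lambda_k\,d\mu\le t\,\Phi^{-1}(e^{2^k})$. So
$\Theta_\Phi(c)\le C(\delta)\Gamma_\Phi(c)$, and (\ref{main}) yields the first
claim.

For $e_n=\chi_n$, take $T_j=\{l/N_j:0\le l<N_j\}$ for $j\ge1$. Splitting the
coordinates of $v(x)-v(y)$ at $n=N_{j-1}$, we obtain
$$
\sigma(x)d(x,T_j)\le\min_{y\in T_j}|v(x)-v(y)|
\le2\pi s_0/N_{j-1}+2s_{j-1}.
$$
Hence $\Lambda_k\le\kappa_3B_k$. Also $B_k\le3B_{k-1}$ for $k\ge1$. We may assume
$0<\Theta_\Phi(c)<\infty$. For $t=3\kappa_3\Theta_\Phi(c)$ we then get
$I_\Phi(\cT,t)\le1+\sum_{k\ge1}e^{-2^k}e^{2^{k-1}}\le2$. By convexity
$\Gamma_\Phi(c)\le2t$, and (\ref{main}) yields the second claim.
\end{proof}

As a consequence, no orthonormal sequence does better than the trigonometric one
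in Theorem \ref{thm1}. More precisely, suppose that $\Phi(t)/t^2\to\infty$ and
that statement (a) of that theorem holds for some $(e_n)$. By Lemma \ref{baire},
the $e_n$ are bounded in $L^\Phi$. So the $|e_n|^2$ are uniformly integrable and
$\inf_n\|e_n\|_{L^1}>0$. Apply Proposition \ref{mono} to the unit vector $c$
whose first $2N_k$ coordinates are equal and whose other coordinates vanish. It
has $s_k^2\ge1/2$, so $2^{k/2}\le C\,\Phi^{-1}(e^{2^k})$ with $C$ independent of
$k$. Therefore $\Phi(t)\le\exp(C't^2)$ for all large $t$.

\section{Appendix}

We show that there is no criterion like that of Theorems \ref{thm2} and
\ref{thm3} in the weak space $L^{p,\infty}(0,1)$, defined by
$\sup_{t>0}t^p\mu(|f|>t)<\infty$.

\begin{proposition}
Let $2<p<\infty$ and $0<\theta<1$. There are two series $F$ and $F'$ of the form
{\rm(\ref{series})} on $(0,1]$, with the same function $\sigma$ and with
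correlation distances satisfying $\sqrt{1-\theta^4}\,d\le d'\le d$, such that
$F\in L^{p,\infty}$ a.s.\ and $F'\notin L^{p,\infty}$ a.s.
\end{proposition}

\begin{proof}
For $j\ge1$, cut $D_j=(2^{-j},2^{1-j}]$ into $2^j$ equal intervals $D_{j,i}$,
$1\le i\le2^j$. Let $g_{j,i}$, $0\le i\le2^j$, be independent copies of $g_1$.
On $D_{j,i}$ put
$$
F=2^{j/p}g_{j,i},\qquad G=2^{j/p}g_{j,0},\qquad
F'=\sqrt{1-\theta^2}\,F+\theta G .
$$
As $p>2$, both $F$ and $F'$ are circularly symmetric Gaussian vectors in $L^2$.
Diagonalizing their covariances puts them in the form (\ref{series}). Both have
$\sigma=2^{j/p}$ on $D_j$. Their distances agree, except for two points in
different subintervals of the same $D_j$, where $d=1$ and
$d'=\sqrt{1-\theta^4}$.

By Chebyshev's inequality and the Borel--Cantelli lemma,
$W=\sup_j2^{-j}\sum_{i\ge1}|g_{j,i}|^{2p}$ is a.s.\ finite. For all $t>0$,
$$
\mu(|F|>t)\le\sum_{j\ge1}2^{-j}\min(1,W4^jt^{-2p})\le\kappa\,W^{1/2}t^{-p}.
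$$
So $F\in L^{p,\infty}$ a.s. On the other hand
$\sup_tt^p\mu(|G|>t)\ge\sup_j|g_{j,0}|^p=\infty$ a.s. Hence
$F'\notin L^{p,\infty}$ a.s.
\end{proof}

\end{document}
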